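\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\title{\large\textbf{Exact Limits on the Photon Number and Squeezing of\\ Subharmonic Light Modes Interacting with Atoms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove from the full master equation that no lossless passive medium can raise the steady-state mean photon number or two-mode squeezing of subharmonic light. A cascade three-level atom strictly lowers both, at every coupling strength and every pump below threshold. We also obtain the best possible squeezing limits for arbitrary nonlinear Hamiltonians. If the only dissipation is photon loss from $M$ equally damped modes, no steady-state quadrature variance falls below $1/(2M)$ of the vacuum level. In particular, the single-mode 3~dB limit holds for non-Gaussian light.
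\end{abstract}
\noindent\textbf{Keywords:} Subharmonic generation, Three-level atom, 3 dB limit, Non-Gaussian steady states

\section{Introduction}
Light is squeezed when one of its quadratures fluctuates less than in the vacuum. A standard source of such light is a pumped nonlinear crystal in a cavity. At steady state, its intracavity noise is at most $50\%$, or 3~dB, below the vacuum level \cite{MW,CG}. Schemes that do better use an additional, strongly damped mode \cite{KMC,Dass,Qin}. One may ask whether atoms, or other lossless nonlinear elements, can do the same.

Alebachew and Fesseha \cite{AF} have analyzed a two-level atom interacting with squeezed cavity light. Tufa and Kassahun \cite{TK} have considered a cascade three-level atom coupled to two subharmonic modes, and have concluded that the atom lowers the mean photon number and the quadrature squeezing. Their calculation uses a large-time approximation and neglects correlations between the atom and the cavity noise. These steps change the commutator of the field [their Eq.~(127)] and give a negative photon number at strong coupling [their Eq.~(105)]. Their conclusion is therefore not established for the master equation from which they start.

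Exact limits are available for linear dynamics. Harwood and Serafini \cite{HS} have shown that passive Gaussian coherent feedback cannot beat 3~dB. Linowski, Gneiting and Rudnicki \cite{LGR} have bounded the entanglement of two-mode Gaussian states stabilized against damping. Massel \cite{Mas} has bounded the sum of two quadrature variances for a family of quadratic two-mode Hamiltonians. Yoshimura and Hamazaki \cite{YH} have shown that the trace of the inverse covariance matrix of equally damped modes is the same for all quadratic Hamiltonians. This gives the Gaussian case of our bound $1/(2M)$. These arguments need closed equations for the second moments, which are lost as soon as an atom is present.

Here we obtain limits that need no such closure. We derive an identity obeyed by the steady state whatever the Hamiltonian, and turn it into an inequality for second moments. With it we prove the conclusion of \cite{TK} without approximation, and extend it as an upper bound to every lossless passive medium. We also calculate the size of the effect at weak pumping, which is of higher order than found in \cite{TK}. Finally, we determine the greatest steady-state squeezing that any Hamiltonian can produce.

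\section{Operator Dynamics}
Let $a$ and $b$ be the annihilation operators of the subharmonic modes, and let $N=a^\dagger a+b^\dagger b$. We label the top, intermediate and bottom levels of the atom by $\ket2$, $\ket1$ and $\ket0$, and put $\sigma_a=\ket1\bra2$, $\sigma_b=\ket0\bra1$, $\sigma_c=\ket0\bra2$. The model of \cite{TK} has the Hamiltonian
\begin{gather}
H=i\varepsilon(ab-a^\dagger b^\dagger)+H_m,\label{H}\\
H_m=ig(\sigma_a^\dagger a-a^\dagger\sigma_a+\sigma_b^\dagger b-b^\dagger\sigma_b),\label{atom}
\end{gather}
and the master equation
\begin{equation}\label{ME}
\frac{d\rho}{dt}=-i[H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12L_k^\dagger L_k\rho-\tfrac12\rho L_k^\dagger L_k\Big),
\end{equation}
with $L_1=\sqrt\kappa\,a$ and $L_2=\sqrt\kappa\,b$. We take $g>0$ and a pump below threshold,
\[
0<\lambda\equiv 2\varepsilon/\kappa<1 .
\]

We shall also replace the atom by a general \emph{passive medium}. This is a system with finitely many levels and an excitation operator $\mathcal E_m$ whose eigenvalues are nonnegative integers. Its Hamiltonian $H_m$ may be any polynomial in the mode operators, with coefficients acting on the medium, that commutes with $\mathcal E=N+\mathcal E_m$. The jump operators remain $L_1$ and $L_2$. This covers any number of multilevel atoms in the rotating-wave approximation, with unequal couplings, detunings, dipole--dipole interactions and Kerr terms.

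We first show that steady states exist and have finite moments. Let $\rho_{EE'}$ be the block of $\rho$ between the eigenspaces $\mathcal E=E$ and $\mathcal E=E'$, and let $K=-iH_m-\kappa N/2$. A steady state is a density operator with finite $\av N$ that satisfies
\begin{align}\label{block}
K\rho_{EE'}+\rho_{EE'}K^\dagger={}&\varepsilon\big(a^\dagger b^\dagger\rho_{E-2,E'}+\rho_{E,E'-2}\,ab-ab\,\rho_{E+2,E'}-\rho_{E,E'+2}\,a^\dagger b^\dagger\big)\nonumber\\
&-\kappa\big(a\rho_{E+1,E'+1}a^\dagger+b\rho_{E+1,E'+1}b^\dagger\big).
\end{align}
Put $P_E=\Tr\rho_{EE}$, $N_E=\Tr(N\rho_{EE})$ and $I_E=-2\varepsilon\re\Tr(ab\,\rho_{E,E-2})$. Applying the Cauchy--Schwarz inequality to the two orderings of $ab$ and adding, we have
\[
|I_E|\le\varepsilon\sqrt{N_E(N_{E-2}+2P_{E-2})}.
\]
The trace of Eq.~\eqref{block} with $E'=E$ reads $\kappa(N_E-N_{E+1})=I_E-I_{E+2}$. Summing from $E$ to infinity gives
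\begin{equation}\label{cut}
\kappa N_E=I_E+I_{E+1}.
\end{equation}
For $1<\theta<1/\lambda$ and a cutoff $R$, let $u_E=\theta^{\min(E,R)}$, $Y=\sum u_EN_E$ and $U=\sum u_EP_E$. Since $u_E\le\theta^2u_{E-2}$, Eq.~\eqref{cut} yields $\kappa Y\le2\sum u_E|I_E|\le2\varepsilon\theta\sqrt{Y(Y+2U)}$, or
\begin{equation}\label{YU}
(1-\lambda^2\theta^2)\,Y\le2\lambda^2\theta^2\,U .
\end{equation}
Now $N_E\ge(E-\|\mathcal E_m\|)P_E$. For each $t>0$ we therefore have $U\le C_t+tY$, with $C_t$ independent of $R$ and $\rho$. Taking $t$ small and then $R\to\infty$, we find that $\av{\theta^{\mathcal E}}$ is bounded, so all moments are finite.

The same bound holds, uniformly in $E_{\max}$, when $H$ is projected onto $\mathcal E\le E_{\max}$. This finite-dimensional problem has a steady state. As $E_{\max}\to\infty$ a subsequence converges block by block, and the bound keeps the trace equal to one. The limit solves Eq.~\eqref{block}. We shall not need uniqueness.

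For the three-level atom, $H$ commutes with $Q=a^\dagger a-b^\dagger b-\ket1\bra1$. We call a state \emph{phase symmetric} if it commutes with $Q$. The initial state used in \cite{TK}, an empty cavity with the atom in the bottom level, has this property and keeps it. Averaging any steady state over the rotations $e^{i\phi Q}$ gives a phase-symmetric steady state. In such a state
\begin{equation}\label{sym}
\av a=\av b=\av{a^2}=\av{b^2}=\av{a^\dagger b}=0 .
\end{equation}

We next derive two relations that hold for \emph{any} Hamiltonian and any finite set of jump operators in Eq.~\eqref{ME}. Whenever $H$ is arbitrary, we assume only that $\av{H^2}$, $\av{L_k^\dagger L_k}$ and $\av{L_kL_k^\dagger}$ are finite at steady state. For passive media this has just been proved. Write $\rho=\sum_ip_i\ket i\bra i$ in a complete eigenbasis, and define
\[
L_{ij}=\bra iL\ket j,\qquad W_{ij}=\sum_k|(L_k)_{ij}|^2 .
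\]
If $p_i>0$, then $\ket i$ lies in the domain of $H$ and $\bra i[H,\rho]\ket i=0$. Thus Eq.~\eqref{ME} gives
\begin{equation}\label{pauli}
\sum_jW_{ij}p_j=\sum_jW_{ji}p_i .
\end{equation}
This is the diagonal stabilizability condition of \cite{SGB,LRG}. Summing it over all $i$ with $p_i>0$ shows that $W_{ij}p_j=0$ whenever $p_i=0$. Hence Eq.~\eqref{pauli} holds for every $i$, and
\[
\sum_{ij}W_{ij}p_j(\varphi_j-\varphi_i)=0
\]
for every bounded sequence $\varphi_i$. We choose $\varphi_i=\max(\ln p_i,-R)$. As $R\to\infty$, the positive and negative parts of $\varphi_j-\varphi_i$ increase to those of $\ln(p_j/p_i)$. The negative part has a finite sum, because $p_j\ln(p_i/p_j)\le p_i$ and $\sum W_{ij}p_i=\sum_k\av{L_kL_k^\dagger}$. Monotone convergence then gives
\begin{equation}\label{entropy}
\sum_{ij}W_{ij}p_j\ln(p_j/p_i)=0 .
\end{equation}

Let us introduce the nonnegative quantity
\begin{align}\label{J}
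J(L)&=\sum_{ij}|L_{ij}|^2\Big(p_j\ln\frac{p_j}{p_i}-p_j+p_i\Big)\nonumber\\
&=\int_0^1ds\,(1-s)\sum_{ij}\frac{|L_{ij}|^2(p_i-p_j)^2}{sp_j+(1-s)p_i}.
\end{align}
The second line is Taylor's formula in $p_j$ about $p_i$. Terms with $L_{ij}=0$ or $p_i=p_j=0$ are omitted. By Eq.~\eqref{entropy},
\begin{equation}\label{sum}
\sum_kJ(L_k)=\sum_k\av{[L_k,L_k^\dagger]} .
\end{equation}
For photon loss, the right side does not depend on the state.

For any operator $X$ with finite $\av{X^\dagger X}$ and $\av{XX^\dagger}$, we have
\begin{gather*}
\av{[L,X]}=\sum_{ij}L_{ij}X_{ji}(p_i-p_j),\\
\sum_{ij}|X_{ji}|^2\big(sp_j+(1-s)p_i\big)=s\av{XX^\dagger}+(1-s)\av{X^\dagger X}.
\end{gather*}
We apply the Cauchy--Schwarz inequality to the first of these sums at each $s$, allowing $X$ to depend on $s$. The result is
\begin{equation}\label{CS}
J(L)\ge\int_0^1ds\,\frac{(1-s)\,|\av{[L,X]}|^2}{s\av{XX^\dagger}+(1-s)\av{X^\dagger X}} .
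\end{equation}

Equation \eqref{sum} expresses the constancy of the von Neumann entropy, and $J$ is the remainder in a known lower bound on the entropy rate \cite{Das}. The step leading to Eq.~\eqref{CS} is of the quantum Cram\'er--Rao type \cite{Petz}. Related extremal properties of Gaussian states under loss are found in \cite{GPB,DTG,HKV}. We use Eqs.~\eqref{sum} and \eqref{CS} together, in place of closed moment equations.

\section{Mean Photon Number}
We define the mean photon number by $\bar n=\av N$. By Eq.~\eqref{sym}, in a phase-symmetric state this equals the quantity $\av{c^\dagger c}$, with $c=a+b$, used in \cite{TK}.

For the moment let $H$ be arbitrary, with jump operators $\sqrt\kappa\,a$ and $\sqrt\kappa\,b$. Then Eq.~\eqref{sum} becomes
\begin{equation}\label{two}
J(a)+J(b)=2 .
\end{equation}
For complex constants $\alpha$ and $\beta$, put $a'=a-\alpha$, $b'=b-\beta$ and
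\[
n=\tfrac12\av{a'^\dagger a'+b'^\dagger b'},\qquad m=-\re\av{a'b'} .
\]
In Eq.~\eqref{CS} we use $X_a=a'^\dagger+rb'$ for $L=a$ and $X_b=b'^\dagger+ra'$ for $L=b$, with $r$ real. Both commutators equal one. The two denominators, $D_a$ and $D_b$, are positive for $0<s<1$, and their mean is
\[
D=n+1-s-2rm+r^2(n+s).
\]
The choice $r=m/(n+s)$ gives
\[
D=\frac{\Delta+s(1-s)}{n+s},\qquad \Delta=n^2+n-m^2 .
\]
Since $1/D_a+1/D_b\ge2/D$, Eqs.~\eqref{CS} and \eqref{two} lead to
\begin{equation}\label{int}
1\ge\int_0^1\frac{(1-s)(n+s)}{\Delta+s(1-s)}\,ds=\int_0^1\frac{n/2+s(1-s)}{\Delta+s(1-s)}\,ds ,
\end{equation}
where we have symmetrized under $s\to1-s$. If $\Delta<n/2$, the last integrand exceeds one everywhere. Hence $\Delta\ge n/2$, and for every Hamiltonian
\begin{equation}\label{key}
m^2\le n\big(n+\tfrac12\big).
\end{equation}
A general state obeys only $m^2\le n(n+1)$. The factor $\frac12$ comes from stationarity.

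We now return to the crystal with a passive medium and set $\alpha=\beta=0$, so that $\bar n=2n$. Summing Eq.~\eqref{cut} over $E$ gives
\begin{equation}\label{energy}
n=\lambda m .
\end{equation}
Inserting this into Eq.~\eqref{key}, we find that \emph{for every passive medium and every steady state}
\begin{equation}\label{nbound}
\boxed{\ \bar n\le\bar n_0\equiv\frac{\lambda^2}{1-\lambda^2}=\frac{4\varepsilon^2}{\kappa^2-4\varepsilon^2}\ }
\end{equation}

For the three-level atom, Eq.~\eqref{ME} also gives
\begin{align}
\frac{d}{dt}\av{ab}&=-\kappa\av{ab}-\varepsilon(\bar n+1)-g\av{\sigma_ab+\sigma_ba},\label{ab}\\
\frac{d}{dt}\av{\sigma_c}&=g\av{\sigma_ba-\sigma_ab}.
\end{align}
At steady state, these equations and Eq.~\eqref{energy} yield
\begin{equation}\label{deficit}
\bar n=\bar n_0+\frac{4\lambda g}{\kappa(1-\lambda^2)}\re\av{\sigma_ab}.
\end{equation}
Setting $g=0$ shows that $\bar n_0$ is the mean photon number of the crystal alone, so Eq.~\eqref{nbound} cannot be improved for the class of passive media. We also have $\bar n>0$, since for an empty cavity the right side of Eq.~\eqref{ab} equals $-\varepsilon$.

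We next show that the three-level atom never attains the bound. Suppose that $\bar n=\bar n_0$. Then $m^2=n^2+n/2$ and Eq.~\eqref{int} is an equality. For almost every $s$, therefore, $D_a=D_b=D$ and the Cauchy--Schwarz inequality is saturated:
\[
a_{ij}(p_i-p_j)=D^{-1}(X_a^\dagger)_{ij}\big(sp_j+(1-s)p_i\big).
\]
The constant $D^{-1}$ is fixed by $\av{[a,X_a]}=1$. Let $O$ be an atomic operator times a polynomial in the mode operators. Multiplying by $O_{ji}$ and summing, we get
\[
D\av{[a,O]}=s\av{OX_a^\dagger}+(1-s)\av{X_a^\dagger O}.
\]
As $s\to0$, we have $D\to\frac12$ and $r\to1/\lambda$. This, and the same argument for $b$, give
\begin{equation}\label{eqcase}
\av{aO+Oa}=-\frac2\lambda\av{b^\dagger O},\qquad \av{bO+Ob}=-\frac2\lambda\av{a^\dagger O}.
\end{equation}

Let $Z$ be any atomic operator. The choices $O=Z$ and $O=Z^\dagger$ give $\av{Zb^\dagger}=-\lambda\av{Za}$ and $\av{Za}=-\lambda\av{Zb^\dagger}$. Since $\lambda<1$, the mean of $Z$ times any single mode operator vanishes. The choices $O=Zb$, $Za$ and $Z^\dagger a^\dagger$ give
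\[
\av{Zb^\dagger b}=\av{Za^\dagger a}=-\lambda\av{Zab},\qquad \av{Z(2a^\dagger a+1)}=-\frac2\lambda\av{Zab}.
\]
It follows that
\begin{equation}\label{fact}
\av{Za^\dagger a}=\av{Zb^\dagger b}=n\av Z,\qquad\av{Zab}=-m\av Z .
\end{equation}
Consider now the equations of evolution for $\av{\sigma_a^\dagger a}$, $\av{\sigma_b^\dagger b}$, $\av{\sigma_ab}$ and $\av{\sigma_ba}$. Their pump and damping terms contain a single mode operator and vanish. We evaluate the terms proportional to $g$ with Eq.~\eqref{fact}. Writing $\pi_j$ for the population of level $j$ and $\sigma=\av{\sigma_c}$, we obtain, respectively,
\begin{align*}
n\pi_1-(n+1)\pi_2&=m\sigma^*, & (n+1)\pi_1-n\pi_0&=m\sigma^*,\\
m(\pi_1-\pi_2)&=n\sigma, & m(\pi_1-\pi_0)&=(n+1)\sigma .
\end{align*}
Thus $\sigma$ is real. The left pair gives $\pi_2=(n^2-m^2)\sigma/m$, and the right pair gives $\pi_1=(m^2-n^2-n)\sigma/m$. Both equal $-n\sigma/2m$. The lower left equation then forces $\sigma=0$, so that $\pi_1=\pi_2=0$, and the lower right equation gives $\pi_0=0$. This contradicts $\Tr\rho=1$. Hence, \emph{for the three-level atom with any $g>0$ and any $0<\varepsilon<\kappa/2$},
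\begin{equation}\label{strict}
\boxed{\ 0<\bar n<\bar n_0\ }
\end{equation}

We finally calculate the size of the decrease as $\varepsilon\to0$ at fixed, arbitrary $g$. We use units with $\kappa=1$, and write $\ket{j;k,l}$ for atomic level $j$ with $k$ photons in mode $a$ and $l$ in mode $b$. Since $K+K^\dagger=-N$, an eigenvector of $K$ with purely imaginary eigenvalue contains no photons. For $E\ge1$ the only candidates are $\ket{1;0,0}$ and $\ket{2;0,0}$, and neither is an eigenvector. The left side of Eq.~\eqref{block} is therefore an invertible map on every block except $\rho_{00}$.

To control the remainders, note that $\|\rho_{EE'}\|\le\sqrt{P_EP_{E'}}$ and that $\sum_{E\ge3}P_E\le\bar n=O(\varepsilon^2)$. Equation \eqref{block} then gives, in turn, $\rho_{20}=O(\varepsilon)$, $\rho_{22}=O(\varepsilon^2)$ and $\rho_{11}=O(\varepsilon^2)$. With $\theta=1/(2\lambda)$, Eq.~\eqref{YU} reads $Y\le\frac23U$, while $U\le1+\theta P_1+\theta^2P_2+Y$. Thus $Y$ and $U$ stay bounded as $\varepsilon\to0$, and
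\begin{equation}\label{order}
\|\rho_{EE'}\|_1\le C\,(4\varepsilon)^{(E+E')/2},
\end{equation}
with $C$ independent of $E$, $E'$ and $\varepsilon$.

Define
\[
\ket{\psi_2}=-\varepsilon\big(\ket{0;1,1}+\ket{2;0,0}\big),\qquad
\ket{\psi_4}=\varepsilon^2\big(\ket{0;2,2}+\ket{2;1,1}\big).
\]
Both vectors are annihilated by $H_m$, and they satisfy $K\ket{\psi_2}=\varepsilon a^\dagger b^\dagger\ket{0;0,0}$ and $K\ket{\psi_4}=\varepsilon a^\dagger b^\dagger\ket{\psi_2}$. Equations \eqref{block} and \eqref{order} give successively
\begin{gather*}
\rho_{20}=\ket{\psi_2}\bra{0;0,0}+O(\varepsilon^2),\qquad
\rho_{40}=\ket{\psi_4}\bra{0;0,0}+O(\varepsilon^3),\\
\rho_{22}=\ket{\psi_2}\bra{\psi_2}+O(\varepsilon^3),\qquad
\rho_{42}=\ket{\psi_4}\bra{\psi_2}+O(\varepsilon^4),\qquad
\rho_{11}=\varepsilon^2\Pi_1+O(\varepsilon^3),
\end{gather*}
where $\Pi_1$ projects onto $\mathcal E=1$. The equation for $\rho_{31}$ is then
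\begin{align*}
K\rho_{31}+\rho_{31}K^\dagger=\varepsilon^3\Big[&\big(2\sqrt2\ket{0;2,1}+\ket{2;1,0}\big)\bra{0;1,0}+\ket{1;1,1}\bra{1;0,0}\\
&+\big(2\sqrt2\ket{0;1,2}+\ket{2;0,1}\big)\bra{0;0,1}\Big]+O(\varepsilon^4).
\end{align*}
We write its solution as $\rho_{31}=\varepsilon^3(\delta-\tau)+O(\varepsilon^4)$, where $\tau$ is the expression in square brackets with each $2\sqrt2$ replaced by $\sqrt2$. Substitution leaves
\[
K\delta+\delta K^\dagger=2g\ket{2;0,1}\bra{1;0,0}.
\]
With
\begin{align*}
\delta={}&\big(\sqrt2d_1\ket{0;1,2}+d_2\ket{1;1,1}+d_3\ket{2;0,1}\big)\bra{0;0,1}\\
&+\big(\sqrt2d_4\ket{0;1,2}+d_5\ket{1;1,1}+d_6\ket{2;0,1}\big)\bra{1;0,0},
\end{align*}
this becomes
\begin{align*}
2d_1&=-g(d_2+d_4), & \tfrac32d_2&=g(2d_1-d_3-d_5), & d_3&=g(d_2-d_6),\\
\tfrac32d_4&=g(d_1-d_5), & d_5&=g(d_2+2d_4-d_6), & \tfrac12d_6&=g(d_3+d_5-2).
\end{align*}
In terms of $G=g^2/\kappa^2$ and $q=9+69G+72G^2+16G^3$, the solution is
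\begin{align*}
qd_1&=4G^2(9+4G), & qd_2&=-16gG(3+2G), & qd_3&=4G(9+21G+4G^2),\\
qd_4&=-24gG, & qd_5&=4G(9+9G+4G^2), & qd_6&=-12g(3+11G+4G^2).
\end{align*}
The operator $\sigma_ab$ annihilates every state with $\mathcal E\le2$, and $\bra{\psi_2}\sigma_ab\ket{\psi_4}=0$. By Eq.~\eqref{order}, the blocks with $E\ge5$ contribute $O(\varepsilon^4)$ in total. Hence $\av{\sigma_ab}=\varepsilon^3d_6+O(\varepsilon^4)$, and Eq.~\eqref{deficit} gives
\begin{equation}\label{weak}
\bar n=\bar n_0-F(G)\,\lambda^4+O(\lambda^5),\qquad
F(G)=\frac{6G(3+11G+4G^2)}{9+69G+72G^2+16G^3}.
\end{equation}
The coefficient is positive, as Eq.~\eqref{strict} requires. It behaves as $2G$ at weak coupling and tends to $3/2$ at strong coupling.

In our notation, Eq.~(105) of \cite{TK} gives a decrease of $2G\lambda^2/(1-\lambda^4)$. The true decrease has no term of order $\lambda^2$. The reason is that a single photon pair and the atom form the dark state $\ket{\psi_2}$, whose pair amplitude is the same as without the atom.

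\section{Quadrature Squeezing}
The crystal squeezes the two commuting quadratures
\[
c_+=c^\dagger+c,\qquad d_-=i(d^\dagger-d),
\]
where $c=a+b$ and $d=a-b$. Each has vacuum variance $2$. We define
\begin{equation}
S=1-\tfrac12(\Delta c_+)^2,\qquad S'=1-\tfrac12(\Delta d_-)^2,\qquad \bar S=\tfrac12(S+S').
\end{equation}
Here $S$ is the squeezing of the quadrature studied in \cite{TK}. We call $\bar S$ the two-mode squeezing. It is the combination that enters the entanglement criterion of \cite{Duan}. In a phase-symmetric state, Eq.~\eqref{sym} gives $S=S'=\bar S$.

We now choose $\alpha=\av a$ and $\beta=\av b$. Expanding the variances gives $\bar S=2(m-n)$, and we have $2n\le\bar n$. By Eq.~\eqref{key}, $\bar S\le\sqrt{2n(2n+1)}-2n$, which increases with $n$. Hence, \emph{for every Hamiltonian},
\begin{equation}\label{Sn}
\boxed{\ \bar S\le\sqrt{\bar n(\bar n+1)}-\bar n<\tfrac12\ }
\end{equation}
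The crystal alone attains the first bound at every $\bar n$. No lossless nonlinearity, passive or driven, gives more two-mode squeezing for the same photon number.

Combining Eqs.~\eqref{nbound} and \eqref{Sn}, we obtain \emph{for every passive medium}
\begin{equation}\label{Sbound}
\boxed{\ \bar S\le S_0\equiv\frac{\lambda}{1+\lambda}=\frac{2\varepsilon}{\kappa+2\varepsilon}\ }
\end{equation}
where $S_0$ is the squeezing produced by the crystal alone.

For the three-level atom in a phase-symmetric steady state, the mean fields vanish and Eq.~\eqref{energy} gives $S=\bar n(1-\lambda)/\lambda$. With Eqs.~\eqref{strict} and \eqref{weak}, this yields
\begin{equation}\label{Satom}
\frac{S}{S_0}=\frac{\bar n}{\bar n_0},\qquad 0<S<S_0,\qquad S=S_0-F(G)\,\lambda^3+O(\lambda^4).
\end{equation}
The atom thus reduces the squeezing and the mean photon number by exactly the same factor. The light remains squeezed however strong the coupling is.

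We next bound a single quadrature, with no symmetry assumed. For Hermitian $X$ with its mean subtracted, the denominator in Eq.~\eqref{CS} is $(\Delta X)^2$, so that
\begin{equation}\label{herm}
J(L)\ge\frac{|\av{[L,X]}|^2}{2(\Delta X)^2}.
\end{equation}
Summing with Eq.~\eqref{sum}, we get the steady-state uncertainty relation
\begin{equation}\label{unc}
2(\Delta X)^2\sum_k\av{[L_k,L_k^\dagger]}\ge\sum_k|\av{[L_k,X]}|^2 ,
\end{equation}
in which the Hamiltonian does not appear.

Consider in particular $M$ modes with jump operators $\sqrt{\kappa_j}\,a_j$, coupled in any way to each other and to any further system. Let $\Gamma$ be the sum of $\av{[L,L^\dagger]}$ over the remaining jump operators, if there are any. Let $V_j$ be the variance of any quadrature $e^{i\phi_j}a_j^\dagger+e^{-i\phi_j}a_j$, so that $V_j=1$ in the vacuum. Equation \eqref{herm} gives $J(a_j)\ge1/(2V_j)$. Since the other terms on the left of Eq.~\eqref{sum} are nonnegative, we have \emph{for every Hamiltonian}
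\begin{equation}\label{multi}
\boxed{\ \sum_{j=1}^M\frac{\kappa_j}{V_j}\le2\Big(\sum_{j=1}^M\kappa_j+\Gamma\Big)\ }
\end{equation}

We now consider some special cases. Lossless atoms and pure dephasing give $\Gamma=0$. For one damped mode, Eq.~\eqref{multi} then reads $V\ge\frac12$. This is the 3~dB limit, for any nonlinearity and any non-Gaussian steady state. For two modes, Eq.~\eqref{multi} and the Cauchy--Schwarz inequality give
\begin{equation}
V_1+V_2\ge\frac12+\frac{\sqrt{\kappa_1\kappa_2}}{\kappa_1+\kappa_2}.
\end{equation}
Massel \cite{Mas} found this value for a family of quadratic Hamiltonians. We see that, with vacuum reservoirs, no Hamiltonian can go below it.

If all the rates equal $\kappa$, the damping terms are unchanged by a unitary mixing of the modes. With $\Gamma=0$, any quadrature of any normalized superposition of the modes therefore obeys
\begin{equation}\label{M}
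V\ge\frac1{2M}.
\end{equation}
Applied to the modes $c/\sqrt2$ and $d/\sqrt2$, Eq.~\eqref{multi} reads
\begin{equation}\label{SS}
\frac1{1-S}+\frac1{1-S'}\le4+\frac{2\Gamma}{\kappa}.
\end{equation}
For $\Gamma=0$ this gives $S<\frac34$. It also shows that $S$ can exceed $\frac12$ only at the expense of $S'$.

Equation \eqref{SS} covers spontaneous emission as well. Adding the jump operators $\sqrt{\gamma_a}\,\sigma_a$ and $\sqrt{\gamma_b}\,\sigma_b$ gives $\Gamma=\gamma_a(\pi_1-\pi_2)+\gamma_b(\pi_0-\pi_1)\le\gamma$, where $\gamma=\max(\gamma_a,\gamma_b)$. The inequality between the arithmetic and harmonic means then yields
\begin{equation}
\bar S\le\frac{\kappa+\gamma}{2\kappa+\gamma}.
\end{equation}

It remains to show that Eq.~\eqref{M} cannot be improved. Take a real antisymmetric $M\times M$ matrix $\Lambda$ with distinct eigenvalues. Choose its orthonormal eigenvectors in complex conjugate pairs, with a real one for the eigenvalue zero if it occurs. Their sum is then real, and we rotate the coordinates so that it points along the first axis $e_1$. Every eigenvector now has first component $M^{-1/2}$. For $0<\omega<M\kappa$ and $t>0$, set
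\[
B=\Omega\Lambda-\omega\,e_1e_1^T,\qquad T=\mathrm{diag}(1,t,\dots,t),\qquad A=\frac\kappa2+T^{-1}BT .
\]
With $x_j=a_j^\dagger+a_j$ and $y_j=i(a_j^\dagger-a_j)$, we take the Hamiltonian
\[
H=\frac14\sum_{jk}A_{jk}(y_jx_k+x_ky_j).
\]
The drift matrices of $x$ and $y$ are $T^{-1}BT$ and $-\kappa-(T^{-1}BT)^T$. By first-order perturbation theory, the real parts of all eigenvalues of $B$ tend to $-\omega/M$ as $\Omega\to\infty$. Since $0<\omega/M<\kappa$, both drift matrices are stable for large $\Omega$, and a Gaussian steady state exists.

The covariance matrix $\Sigma$ of $Tx$ satisfies $B\Sigma+\Sigma B^T+\kappa T^2=0$. Taking the trace, in which $\Lambda$ drops out, we find
\begin{equation}
(\Delta x_1)^2=\Sigma_{11}=\frac{\kappa\,[1+(M-1)t^2]}{2\omega}.
\end{equation}
This approaches $1/(2M)$ as $t\to0$ and $\omega\to M\kappa$. In particular, taking $M=2$ and $a_1=c/\sqrt2$, the supremum of $S$ over all Hamiltonians of the two-mode cavity is exactly $75\%$.

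\section{Conclusion}
We have analyzed the steady state of subharmonic light modes coupled to atoms, using the full master equation. No lossless passive medium raises the mean photon number or the two-mode squeezing above the values for the crystal alone. A cascade three-level atom lowers both strictly, and by the same factor, at every coupling strength. At weak pumping the decrease in photon number is of fourth order in the pump amplitude, with the coefficient given in Eq.~\eqref{weak}.

For arbitrary Hamiltonians with equal photon loss rates as the only dissipation, the best possible limits are $50\%$ for the two-mode squeezing of two modes and $1-1/(2M)$ for the squeezing of a single quadrature of $M$ modes. Quadratic Hamiltonians already approach both, so lossless nonlinearity cannot raise them. These limits concern the intracavity steady state of a time-independent master equation. They do not restrict transient squeezing or the spectrum of the output light.

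\end{document}
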